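\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\begin{document}
\title{Log-Gases on the Boundaries\\ of the Schur and Jack Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up/down random walks on strict partitions, and on ordinary partitions with Jack parameter $\theta$, converge to infinite-dimensional diffusions. Their stationary laws are Borodin's multiplicative boundary measures and the boundary $z$-measures. We construct these laws explicitly, for every $\theta>0$. Each is a limit of finite log-gases with elementary densities, and each obeys an exact stick-breaking recursion.

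The main application is the exact rate of geometric decay of the coordinates, together with a central limit theorem. The rate is given by different formulas for rational and irrational $\theta$, and is a discontinuous function of $\theta$. We also find the limit law of the small coordinates, prove two conjectures of Korotkikh, and show that the $z$-measures are rigid and pairwise singular.
\end{abstract}

\section{Introduction}

\subsection{Two families of measures}
The Thoma simplex $\Omega$ consists of pairs of sequences $\al_1\ge\al_2\ge\dots\ge0$ and $\be_1\ge\be_2\ge\dots\ge0$ with $\sum\al_i+\sum\be_j\le1$. It is the boundary of the Young graph with Jack edge multiplicities \cite{KOO}, which we call the Jack graph. Its face $\Omega_+=\{\be=0\}$ is the boundary of the Schur graph of strict partitions.

On $\Omega_+$ live the multiplicative boundary measures of A.~Borodin \cite{Bor}. They depend on a parameter $\tau>0$.\footnote{The parameter called $\al$ in \cite{Pe09} equals $2\tau$.} On $\Omega$ live the boundary $z$-measures \cite{Ker,BO05}, which depend on $z,z'$ and on $\theta>0$. For $\theta=1$ they are the spectral measures of harmonic analysis on the infinite symmetric group \cite{KOV}. In general $2\theta$ plays the role of Dyson's inverse temperature. Put
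\[
t(c):=\theta^{-1}(z+c)(z'+c),\qquad H:=\text{the closure of $\Z+\theta\Z$ in $\R$}.
\]
We call $(z,z')$ \emph{admissible} if $t>0$ on $H$, and always assume this. Thus either $z'=\bar z\notin\R$, or $\theta$ is rational and $z,z'$ lie in the same gap of the lattice $H$.\footnote{This is the range used in \cite{Kor18,Kor24}. The only nondegenerate $z$-measures left out are those with $\theta$ irrational and $z=z'$ real, see \cite[Prop. 1.2]{BO05}.}

L.~Petrov \cite{Pe09} proved that the up/down chains on strict partitions converge to a diffusion whose equilibrium is Borodin's measure. A.~Borodin and G.~Olshanski \cite{BO09,Ol10} did the same for the $z$-measures. In all these papers the equilibrium is given implicitly, as a limit of measures on partitions or through its moments. Our aim is to say what it is, and what a typical point looks like.

\subsection{Earlier results}
For $\theta=1$ there is a determinantal structure. It yields the rate of decay of the coordinates and the limit process of the small coordinates \cite{BO98}, and a rigidity property \cite{BQ}. Borodin's measures have a determinantal structure too \cite{Pe10}. For integer $\theta$ the correlation functions of the $\al_i$ and their asymptotics at the origin were found in \cite{BO05}. For $\theta=2$ see also the Pfaffian formulas of \cite{Str}.

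For arbitrary $\theta$ one knows the averages of products of characteristic polynomials \cite{BO05} and that the support is all of $\Omega$ \cite{Ol18}. In \cite{Ol18} Olshanski points out two gaps, in comparison with the Poisson--Dirichlet distributions. No probabilistic construction of the $z$-measures is available, and the first coordinates are not known to have a density. Even the almost sure relation $\sum\al_i+\sum\be_j=1$ and the absence of repeated coordinates are stated as conjectures by S.~Korotkikh \cite[\S3]{Kor24}. His results on the diffusions with $\theta\ne1$ are conditional on them.

\subsection{The log-gas and the recursion}
Given $k$ and $l$, put $c=l-\theta k$ and $s=z+z'+2c$. On the simplex $\al_1+\dots+\al_k+\be_1+\dots+\be_l=1$ consider the probability density proportional to
\begin{multline}\label{gasJ}
\prod_i\al_i^{s+\theta-1}\prod_j\be_j^{(1-s)/\theta-1}\;
\frac{\prod_{i<j}|\al_i-\al_j|^{2\theta}\prod_{i<j}|\be_i-\be_j|^{2/\theta}}{\prod_{i,j}(\al_i+\theta\be_j)^2}\\
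\times\Big(\sum_i\frac1{\al_i}+\sum_j\frac1{\theta^2\be_j}\Big)^{-t(c)}.
\end{multline}
We show that it converges to the $z$-measure as $k,l\to\infty$ with $c$ bounded (Theorem \ref{Tgas}). In the same way Borodin's measure is the limit of the densities proportional to
\begin{equation}\label{gasS}
\prod_{i}\frac1{\al_i}\prod_{i<j}\Big(\frac{\al_i-\al_j}{\al_i+\al_j}\Big)^2\Big(\sum_i\frac1{\al_i}\Big)^{-\tau}.
\end{equation}

Next, we find the exact joint law of $\al_1,\dots,\al_k,\be_1,\dots,\be_l$ and of the remaining coordinates (Theorem \ref{Trec}). The remainder follows the $z$-measure with parameters $(z+c,z'+c)$, reweighted by an explicit repulsion. In particular, the first coordinates have a density. The two conjectures of \cite{Kor24} are contained in Theorem \ref{Tsimple}. Seen from a coordinate of large rank, the configuration looks like two $z$-measures placed back to back (Theorem \ref{Ttail}).

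\subsection{The rate of decay}
Our main application (Theorem \ref{Tdecay}) is that almost surely
\[
\lim_{k\to\infty}\al_k^{1/k}=e^{-\kappa},\qquad\lim_{k\to\infty}\be_k^{1/k}=e^{-\kappa/\theta},
\]
where
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\dfrac{\pi\theta}{|\operatorname{Im}z|},&\theta\text{ irrational},\\[10pt]
\dfrac{\pi\theta\,\sin\pi q(z-z')}{(z-z')\sin\pi qz\,\sin\pi qz'},&\theta=p/q\text{ in lowest terms}.
\end{cases}
\end{equation}
For $z=z'$ the second line is understood by continuity. The case $\theta=1$ is \cite[Thm. 5.1]{BO98}. For $z=\bar z'=\sqrt{-1}\,y$ with $y>0$, the second line equals the first multiplied by $\coth\pi qy$. So $\kappa$ is then continuous at every irrational $\theta$ and discontinuous at every rational one.

The same dichotomy appears in rigidity. The small coordinates determine both the number of large $\al$'s and the number of large $\be$'s if and only if $\theta$ is irrational (\S\ref{Sfurther}).

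\subsection{The method}
We integrate by parts in (\ref{gasJ}) and (\ref{gasS}), as in the loop equations of random matrix theory. This produces the pre-generators computed in \cite{Pe09,Ol10}, up to a small error, and so identifies the limit. A Peierls-type argument then gives estimates which are uniform in the number of particles. The recursion comes from deleting the first row of a Young diagram. Its constants are explicit, and they determine the partition function of the gas up to a bounded factor. The rate of decay is obtained by varying $z$ and $z'$ in that partition function.

The two-component pair interaction in (\ref{gasJ}) goes back to Dotsenko and Fateev \cite{DF}. It is known that \emph{degenerate} $z$-measures are finite-dimensional measures of Selberg type, and the analogy with log-gases is stressed in \cite{BO05} and \cite[\S1.3]{Ol10}. The lifting to a cone and the negative binomial mixing used below are devices of Borodin and Olshanski.

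\subsection{Organization of the paper}
In \S\ref{Sdef} we fix notation and state the known facts that we use. In \S\ref{Sgas} we prove the convergence of the log-gases. The uniform estimates are in \S\ref{Sest}, and the recursion is in \S\ref{Srec}. In \S\ref{Stail} we study the small coordinates and the partition function. In \S\ref{Sdecay} we find the rate of decay and draw some consequences.

\section{The boundary measures}\label{Sdef}
We treat the Jack graph, case (J), and the Schur graph, case (S), together. In case (S) there are no coordinates $\be_j$, and $\Omega$ stands for $\Omega_+$. We keep $\theta$ fixed. Positive constants $C$ may change from line to line and are locally uniform in the other parameters. We write $X\asymp Y$ if $Y/C\le X\le CY$.

\subsection{Particles}
The cone $\wt\Omega$ consists of triples $\om=(\al;\be;p_1)$ with $\gamma:=p_1-\sum\al_i-\sum\be_j\ge0$. It carries the product topology, and $\Omega=\{p_1=1\}$ is compact. The \emph{particles} of $\om$ are the nonzero numbers among $\al_i$ and $-\theta\be_j$. A particle $x$ has \emph{charge} $e(x)=1$ if $x>0$, and $e(x)=-1/\theta$ if $x<0$. Let $\|\om\|$ be the largest modulus of a particle, or $0$ if there is none. The functions
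\[
p_m(\om):=\sum_x e(x)x^m,\qquad m\ge2,
\]
are continuous, and $|p_m|\le p_1\|\om\|^{m-1}$.

A finite configuration $x=\{x_1,\dots,x_n\}$ is regarded as a point with $\gamma=0$. Such points are dense in $\wt\Omega$. For them we write $e_i=e(x_i)$ and $p_m=\sum e_ix_i^m$ for all $m\in\Z$. Since $e_ix_i>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
p_1\,p_{-1}\ge n^2/C.
\end{equation}
The \emph{type} of $x$ is $v=(k,l)$, where $k$ and $l$ count its positive and negative particles. In case (S), $l=0$. We put $|v|=k+l$ and
\[
\text{(J)}\quad c(v):=l-\theta k,\quad t_v:=t(c(v));\qquad\qquad\text{(S)}\quad c(v):=0,\quad t_v=t(0):=\tau.
\]
In case (S) we also put $H=\{0\}$. Let $\Sigma_K:=\{v\colon|c(v)|\le K\}$. Constants may depend on $K$.

\subsection{Coherent systems}
In both cases the measure on partitions of $n$ is $M_n(\la)=n!\,\mathsf w(\la)/(t_0)_n$. In case (J), by \cite[(1.1)]{BO05},
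\[
\mathsf w(\la)=\prod_{(i,j)\in\la}\frac{(z+j-1-\theta(i-1))\,(z'+j-1-\theta(i-1))}{(\la_i-j+\theta(\la'_j-i)+1)\,(\la_i-j+\theta(\la'_j-i)+\theta)}.
\]
This weight is preserved by the symmetry
\begin{equation}\label{sym}
\la\mapsto\la',\qquad(z,z',\theta)\mapsto(-z/\theta,-z'/\theta,1/\theta).
\end{equation}
In case (S), the formulas of \cite[\S2]{Pe09} give, for strict $\la$ and with $\nu^2=\frac14-2\tau$,
\[
\mathsf w(\la)=\prod_{i=1}^{\ell(\la)}\frac{(\frac12+\nu)_{\la_i}(\frac12-\nu)_{\la_i}}{2\,(\la_i!)^2}\prod_{i<j\le\ell(\la)}\Big(\frac{\la_i-\la_j}{\la_i+\la_j}\Big)^2.
\]

Let $\iota(\la)\in\wt\Omega$ be the point with $p_1=|\la|$ whose coordinates are the modified Frobenius coordinates of $\la$ in case (J), and the parts of $\la$ in case (S). The law of $\iota(\la)/n$ under $M_n$ converges weakly to the \emph{boundary measure} $\Pm$, see \cite[Thm. 1.6]{BO05} and \cite[\S8]{Pe09}. Multiplying a $\Pm$-distributed point by an independent gamma variable with shape $t_0$ gives the \emph{lifted measure} $\wt\Pm$ on $\wt\Omega$.

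For $c\in H$, let $\Pm_c$ and $\Pm^*_c$ be the boundary measures with the admissible parameters $(z+c,z'+c)$ and $(-z-c,-z'-c)$. In case (S) both mean $\Pm$.

\subsection{The pre-generators}
Let $\mathcal F$ be the algebra of functions on $\Omega$ freely generated by the $p_m$, $m\ge2$, with only odd $m$ allowed in case (S). It is dense in $C(\Omega)$. Put
\[
\text{(J)}\quad b_m=\big((1-\theta)(m-1)+z+z'\big)p_{m-1}+\theta\sum_{a+b=m-1}p_ap_b,
\]
\[
\text{(S)}\quad b_m=2\sum_{a+b=m-1,\ a,b\text{ odd}}p_ap_b,
\]
where $a,b\ge1$. Let $\deg p_m=m$. The pre-generators of \cite[(1.5)]{Ol10} and \cite[(1)]{Pe09} act on a monomial $\Phi\in\mathcal F$ of degree $d$ by
\begin{equation}\label{gen}
A\Phi=\sum_{m,j}mj\,p_{m+j-1}\frac{\partial^2\Phi}{\partial p_m\partial p_j}+\sum_m m\,b_m\frac{\partial\Phi}{\partial p_m}-d(d-1+t_0)\Phi,
\end{equation}
with $p_1=1$. It is proved in those papers that $\Pm$ is stationary, so $\int A\Phi\,d\Pm=0$. The two sums in (\ref{gen}) have degree less than $d$. Hence these equations determine the moments of $\Pm$ recursively. In particular, $\Pm$ depends weakly continuously on the parameters.

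\section{Convergence of the log-gases}\label{Sgas}
In this section we put (\ref{gasJ}) and (\ref{gasS}) into a common form and find their limits.

\subsection{Definition and basic properties}
For a configuration $x$ of type $v$ set
\[
\text{(J)}\quad D_v(x)=\prod_i|x_i|^{e_i(z+z'+2c(v))+\theta e_i^2}\prod_{i<j}|x_i-x_j|^{2\theta e_ie_j},
\]
\[
\text{(S)}\quad D_v(x)=\prod_{i<j}\Big(\frac{x_i-x_j}{x_i+x_j}\Big)^2.
\]
Let $d^\times x=\prod dx_i/|x_i|$, each unordered configuration being counted once.

\begin{df}
For $v\ne0$, the \emph{lifted log-gas} of type $v$ is the probability measure
\[
\wt\G_v(dx):=\Zc_v^{-1}D_v(x)\,p_{-1}^{-t_v}e^{-p_1}\,d^\times x.
\]
The \emph{log-gas} $\G_v$ is the law of $x/p_1\in\Omega$. Its density is (\ref{gasJ}) or (\ref{gasS}).
\end{df}

Introduce the pair weights
\[
\text{(J)}\quad w(x,y)=|1-y/x|^{2\theta e(x)e(y)},\qquad\qquad\text{(S)}\quad w(x,y)=\Big(\frac{x-y}{x+y}\Big)^2.
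\]
For particles of any signs and $\rho=|y/x|$ we have
\begin{equation}\label{wbound}
w\le e^{-\rho/C}\quad\text{if }\rho<1,\qquad\qquad w\ge e^{-C\rho}\quad\text{if }\rho\le\tfrac12.
\end{equation}
Number the particles in any order, and let $v_i$ be the type of $\{x_1,\dots,x_i\}$. Then
\begin{equation}\label{Dw}
D_v(x)=\prod_i|x_i|^{t_{v_{i-1}}-t_{v_i}}\prod_{i<j}w(x_i,x_j).
\end{equation}
In case (J) this follows from $t_{v_{i-1}}-t_{v_i}=e_i(z+z'+2c(v_i))+\theta e_i^2$ and $c(v)=c(v_i)-\theta\sum_{j>i}e_j$. So $D_v$ is homogeneous of degree $t_0-t_v$. Consequently, under $\wt\G_v$ the variable $p_1$ is gamma with shape $t_0$ and is independent of $x/p_1$.

Unless stated otherwise, we number particles so that $|x_1|\ge|x_2|\ge\dots$. Up to scale, a configuration of $n$ particles is then described by the lattice path $\pi=(v_0,\dots,v_n)$ and by the ratios $r_i=|x_{i+1}/x_i|\in(0,1)$. Put
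\begin{equation}\label{Q}
Q_\pi(dr):=\prod_{i<j}w(x_i,x_j)\prod_{i=1}^{n-1}r_i^{t_{v_i}-1}dr_i.
\end{equation}
Integrating out $|x_1|$ with the help of (\ref{Dw}), we get
\begin{equation}\label{GQ}
\G_v(\pi,dr)=\frac{\Gamma(t_0)}{\Zc_v}\Big(\frac{p_1}{|x_1|}\Big)^{-t_0}\big(|x_n|\,p_{-1}\big)^{-t_v}Q_\pi(dr).
\end{equation}
The two brackets are bounded away from zero and $w\le1$, so $\Zc_v$ is indeed finite.

\begin{rmk}
Formula (\ref{GQ}) is a sampling algorithm. Choose $\pi$ with probability proportional to $\prod1/t_{v_i}$, and take independent $r_i\sim\mathrm{Beta}(t_{v_i},1)$. Accept the outcome with probability proportional to the remaining bounded factor.
\end{rmk}

\begin{lemma}\label{Linv}
The map $x\mapsto\{1/x_i\}/p_{-1}(x)$ takes $\G_v$ to the log-gas of type $v$ with parameters $(-z-c(v),-z'-c(v))$. In case (S) it preserves $\G_v$.
\end{lemma}
\begin{proof}
Modulo dilations, $\G_v$ is proportional to $D_v\,p_1^{-t_0}p_{-1}^{-t_v}d^\times x$. The inversion preserves $d^\times x$ and exchanges $p_1$ with $p_{-1}$. The change of parameters exchanges $t_0$ with $t_v$. In case (S), $D_v$ is invariant. In case (J), since $\theta\sum e_i=-c(v)$, the inversion replaces $z+z'+2c(v)$ by $-z-z'$ in $D_v$, and so does the change of parameters.
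\end{proof}

\subsection{The limit theorem}
\begin{thm}\label{Tgas}
For every $\Phi\in\mathcal F$,
\[
\Big|\int\Phi\,d\G_v-\int\Phi\,d\Pm\Big|\le C_\Phi\,\frac{(1+|c(v)|)^3}{|v|^2}.
\]
Hence $\G_v\to\Pm$ weakly if $|v|\to\infty$ and $c(v)=o(|v|^{2/3})$.
\end{thm}

\begin{lemma}\label{Ldiv}
For $m\ge2$, odd in case (S), we have $\sum_ix_i\frac{\partial}{\partial x_i}\big(x_i^{m-1}D_v\big)=b_mD_v$.
\end{lemma}
\begin{proof}
Divide the left-hand side by $D_v$. In case (J) we obtain
\[
\sum_i\big(m-1+e_i(z+z'+2c(v))+\theta e_i^2\big)x_i^{m-1}+\theta\sum_{i\ne j}e_ie_j\frac{x_i^m-x_j^m}{x_i-x_j}.
\]
The sum over $i\ne j$ equals $\sum_{a=0}^{m-1}p_ap_{m-1-a}-m\sum_ie_i^2x_i^{m-1}$. Since $\theta p_0=-c(v)$ and $1-\theta e_i^2=(1-\theta)e_i$, the total is $b_m$. In case (S) we obtain
\[
(m-1)p_{m-1}+\sum_{i\ne j}\Big(\frac{x_i^m-x_j^m}{x_i-x_j}-\frac{x_i^m+x_j^m}{x_i+x_j}\Big).
\]
The bracket equals $2\sum x_i^ax_j^b$, summed over odd $a,b$ with $a+b=m-1$. The first term supplies the missing summands with $i=j$.
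\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgas}]
Let $f$ be a polynomial in the $p_j$, $j\ge2$, and let $\varrho$ be the density of $\wt\G_v$ in the variables $(\log|x_i|)\in\R^n$, now taken without ordering. The vector field $(x_i^{m-1}f\varrho)_i$ is integrable. It belongs to $W^{1,1}_{\rm loc}$, because the exponents of $|x_i-x_j|$ are positive for particles of equal sign. By Lemma \ref{Ldiv}, its divergence is $\varrho$ times
\begin{equation}\label{loop}
\sum_jj\,p_{m+j-1}\frac{\partial f}{\partial p_j}+\Big(b_m+t_v\frac{p_{m-2}}{p_{-1}}-p_m\Big)f.
\end{equation}
By (\ref{CS}) this expression grows at most polynomially in $p_1$. So the divergence is integrable, and (\ref{loop}) has mean zero under $\wt\G_v$.

Let $\Phi$ be a monomial of degree $d$. Take $f=m\,\partial\Phi/\partial p_m$ and sum over $m$. The terms $p_mf$ add up to $d\cdot\Phi$, and all other terms are homogeneous of degree $d-1$. Integrating out the gamma variable $p_1$ and comparing with (\ref{gen}), we find
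\[
\int A\Phi\,d\G_v=-t_v\sum_m m\int\frac{p_{m-2}}{p_{-1}}\frac{\partial\Phi}{\partial p_m}\,d\G_v.
\]
On $\Omega$ we have $|p_{m-2}|\le C(1+|c(v)|)$ and $p_{-1}\ge|v|^2/C$. Also $t_v\le C(1+|c(v)|)^2$. The claim follows from (\ref{gen}) by induction on $d$.
\end{proof}

\section{Uniform estimates}\label{Sest}
In this section we show that the lattice path of the gas stays near the line $c=0$. We then transfer this information to $\Pm$.

\subsection{Cutting a path}
Formula (\ref{Q}) makes sense for a path $\pi=(v_0,\dots,v_n)$ starting anywhere: the sign of $x_i$ is read from the $i$th step. In Lemmas \ref{Lcut} and \ref{Lpin} we allow the $t_v$ in (\ref{Q}) to be \emph{any} numbers satisfying
\begin{equation}\label{reg}
\delta(1+c(v)^2)\le t_v\le\delta^{-1}(1+c(v)^2).
\end{equation}
The constants there depend only on $\theta$, $\delta$ and $K$.

Let $Z(\pi)$ be the mass of $Q_\pi$, with $Z(\pi)=1$ if $n\le1$. For $a\le b$ in the coordinatewise order, let $Z(a,b)$ be the sum of $Z(\pi)$ over the paths from $a$ to $b$. Let $Q_{a,b}$ be the corresponding probability measure on pairs $(\pi,r)$. Put
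\[
F_i=\sum_{j\ge i}|x_j/x_i|,\qquad F_i^*=\sum_{j\le i}|x_i/x_j|,\qquad Y_i=r_iF^*_iF_{i+1}=\sum_{j\le i<j'}|x_{j'}/x_j|.
\]

\begin{lemma}\label{Lcut}
Let $v_i\in\Sigma_K$ be a vertex of $\pi$, and let $t=t_{v_i}$.

{\rm(1)} Under $Q_\pi/Z(\pi)$, each moment of $F_i$, $F^*_i$ and $F_{i+1}$ is bounded, whenever these are defined. If $0<i<n$, the conditional density of $r_i$ given the other ratios is at most $C(F_i^*F_{i+1})^tr_i^{t-1}e^{-Y_i/C}$.

{\rm(2)} If $v_i$ cuts $\pi$ into $\pi'$ and $\pi''$, then $Z(\pi)\asymp Z(\pi')Z(\pi'')$.
\end{lemma}
\begin{proof}
Let $0<i<n$. Then $Q_\pi=W\cdot Q_{\pi'}\otimes r_i^{t-1}dr_i\otimes Q_{\pi''}$, where $W$ is the product of the pair weights across the cut. By (\ref{wbound}), $W\le e^{-Y_i/C}$, and $W\ge e^{-CY_i}$ for $r_i\le\frac12$. The product $F_i^*F_{i+1}$ is at least $1$ and does not depend on $r_i$. Integrating over $\{Y_i\le\frac12\}$ only, we get
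\begin{equation}\label{low}
\int_0^1Wr_i^{t-1}dr_i\ge C^{-1}(F_i^*F_{i+1})^{-t}.
\end{equation}
This gives the bound on the conditional density. Hence $Y_i$ has density at most $Cy^{t-1}e^{-y/C}$, and its moments are bounded. The same applies at the vertices adjacent to any vertex in $\Sigma_K$, after enlarging $K$. With $Y_0=Y_n=0$ we have $F_j\le1+Y_j$ and $F_j^*\le1+Y_{j-1}$. This proves (1).

Claim (2) is trivial for $i=0$ and $i=n$. Otherwise the upper bound follows from $W\le1$. The lower bound follows from (\ref{low}), Jensen's inequality, and (1) applied to $\pi'$ and $\pi''$.
\end{proof}

\subsection{Excursions}
\begin{lemma}\label{Lpin}
Let $K$ be large enough, and let $a\le b$ belong to $\Sigma_K$.

{\rm(1)} The $Q_{a,b}$-probability that given points $a',b'$ are consecutive visits of the path to $\Sigma_K$ is at most $C2^{-j}$, where $j=|b'|-|a'|$.

{\rm(2)} If $v\in\Sigma_K$ and $a\le v\le b$, then $Z(a,b)\asymp Z(a,v)Z(v,b)$.
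\end{lemma}
\begin{proof}
In case (S) there is only one path, and Lemma \ref{Lcut} suffices. Consider case (J).

(1) Join $a'$ to $b'$ as follows. As long as steps of both kinds remain to be made, step by $(1,0)$ if $c\ge0$ and by $(0,1)$ if $c<0$. Then make the remaining steps. During the first phase $c$ moves monotonically towards $[-\theta,1]$ and cannot leave this interval once inside. During the second phase $c$ is monotone. So the path lies in $\Sigma_K$, and all but $O(K)$ of its vertices lie in $\Sigma_{1+\theta}$. Applying Lemma \ref{Lcut} (2) at each vertex, we obtain
\begin{equation}\label{greedy}
Z(a',b')\ge C^{-1}C_0^{-j},
\end{equation}
where $C_0$ does not depend on $K$. Therefore $Z(a,b)\ge C^{-1}C_0^{-j}Z(a,a')Z(b',b)$.

On the other hand, there are at most $2^j$ paths from $a'$ to $b'$. If all inner vertices of such a path lie outside $\Sigma_K$, its mass is at most $(\delta K^2)^{-(j-1)}$, because $w\le1$. So the paths from $a$ to $b$ in question have total mass at most $C2^j(\delta K^2)^{-j}Z(a,a')Z(b',b)$. It is enough to require $\delta K^2\ge4C_0$.

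(2) The lower bound on $Z(a,b)$ follows from Lemma \ref{Lcut} (2). For the upper bound, note that each level $\{|u|=n\}$ contains a bounded number of points of $\Sigma_K$. By (1), the path avoids $\Sigma_K$ on $R$ given consecutive levels with probability at most $C\sum_{j>R}j2^{-j}$. Fix $R$ so that this is at most $\frac14$, and so that points of $\Sigma_K$ whose levels differ by at least $R$ are comparable.

Then with probability at least $\frac12$ the path visits points $a'\le v\le b'$ of $\Sigma_K$ whose levels are within $2R$ of $|v|$. Here we take $a'=a$ if $|v|-|a|\le2R$, and similarly for $b'$. The number of such pairs is bounded. The paths through a given pair have total mass at most $CZ(a,a')Z(b',b)$. By Lemma \ref{Lcut} (2) and (\ref{greedy}), this is at most $CZ(a,v)Z(v,b)$.
\end{proof}

\subsection{Consequences for the boundary measure}
We return to $t_v=t(c(v))$. Admissibility implies (\ref{reg}). The brackets in (\ref{GQ}) are comparable to $F_1$ and $F_n^*$. So Lemma \ref{Lcut} (1) gives, for $u\in\Sigma_K$,
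\begin{equation}\label{compare}
\Zc_u\asymp Z(0,u),\qquad\G_u\le C\,Q_{0,u},\qquad\G_u(\pi)\asymp Q_{0,u}(\pi).
\end{equation}
Let $E_v$ be the event that the path $v_0,v_1,\dots$ of a configuration passes through $v$. Let $T_k$ be the rank of $\al_k$ among all particles, so that $x_{T_k}=\al_k$.

\begin{thm}\label{Tsimple}
{\rm(1)} $\Pm$-almost surely, all coordinates are positive, $|x_1|>|x_2|>\dots$, and $\gamma=0$.

{\rm(2)} The variables $c(v_i)$, $i\ge1$, and $c(v_{T_k})$, $k\ge1$, form a tight family under $\Pm$, locally uniformly in the parameters. For $v\in\Sigma_K$ we have $\Pm(E_v)\ge1/C$.
\end{thm}
\begin{proof}
Let $u\to\infty$ within $\Sigma_K$, so that $\G_u\to\Pm$. The moduli $|x_i|$, padded with zeros, are continuous on $\Omega$. By (\ref{compare}) and Lemma \ref{Lcut} (1), the variable $1/|x_1|\asymp F_1$ is tight under $\G_u$. Since $F_i^*\le i$, each fixed $r_i$ has density at most $C_ir^{\delta-1}$. Hence $\Pm$-almost surely $|x_1|>0$ and, by induction, $0<r_i<1$ for all $i$. It follows that $x_i$ and $v_i$ are $\Pm$-almost everywhere continuous.

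Under $\G_u$, the $i$th step of the path lies between two consecutive visits to $\Sigma_K$. For a given distance $j$ between their levels there are at most $Cj$ possible pairs of visits. The same count holds for the step with number $T_k$, because each line $\{k=\mathrm{const}\}$ contains a bounded number of points of $\Sigma_K$. Between the two visits, $|c|\le K+Cj$. So Lemma \ref{Lpin} (1) shows that $c(v_i)$ and $c(v_{T_k})$ are tight, uniformly in $i$, $k$ and $u$.

In the limit, tightness of $c(v_i)$ forces all coordinates to be positive. Then $v_{T_k}$ is almost everywhere continuous too, and its tightness passes to $\Pm$. Lemmas \ref{Lcut} (2) and \ref{Lpin} (2), with (\ref{compare}), give $\G_u(E_v)\ge1/C$. This also passes to $\Pm$.

Finally, $\gamma\le1-\sum_{j<i}e_jx_j$. Under $\G_u$ the right-hand side is at most $C|x_i|F_i\le CF_i/i$. By Lemma \ref{Lcut} (1) and tightness of $c(v_i)$, the variables $F_i$ are tight uniformly in $i$ and $u$. Letting $u\to\infty$ and then $i\to\infty$, we get $\gamma=0$.
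\end{proof}

\section{The stick-breaking recursion}\label{Srec}
\subsection{Formulation of the theorem}
For $x\ne0$ and $\om\in\wt\Omega$ put
\[
\Psi(x;\om):=e^{-\chi\,e(x)\gamma/x}\prod_{y}w(x,y),\qquad\chi=2\theta\text{ in (J)},\quad\chi=4\text{ in (S)},
\]
if $y/x<1$ for all particles $y$ of $\om$. Otherwise put $\Psi(x;\om):=0$. In case (J) let
\[
\zeta_+(c)=\frac{\Gamma(\theta)}{\Gamma(z+c)\Gamma(z'+c)},\qquad
\zeta_-(c)=\frac{\Gamma(1/\theta)\,\theta^{(z+z'+2c+1)/\theta}}{\Gamma\big(-\frac{z+c}\theta\big)\Gamma\big(-\frac{z'+c}\theta\big)},
\]
\[
\Lambda_{(k,l)}=\prod_{i=0}^{k-1}\zeta_+(-i\theta)\prod_{j=0}^{l-1}\zeta_-(j-k\theta).
\]
In case (S) let $\Lambda_{(k,0)}=\big(\frac{\cos\pi\nu}{2\pi}\big)^k$.

\begin{thm}\label{Trec}
Let $v=(k,l)$. Split a $\wt\Pm$-distributed point into the configuration $x=\{\al_1,\dots,\al_k,-\theta\be_1,\dots,-\theta\be_l\}$ and the remainder $\om\in\wt\Omega$. The law of $(x,\om)$ is
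\begin{equation}\label{rec}
\Lambda_v\,D_v(x)\,e^{-p_1(x)}\prod_i\Psi(x_i;\om)\;d^\times x\;\wt\Pm_{c(v)}(d\om).
\end{equation}
Consequently, under $\Pm$ the configuration $x$ has the following density with respect to $d^\times x$ on $\{p_1<1\}$:
\[
\frac{\Gamma(t_0)}{\Gamma(t_v)}\,\Lambda_v\,D_v(x)\,(1-p_1(x))^{t_v-1}\int_\Omega\prod_i\Psi\big(x_i;(1-p_1(x))\om\big)\,\Pm_{c(v)}(d\om).
\]
\end{thm}

\subsection{Deleting the first row}
\begin{proof}[Proof of Theorem \ref{Trec}]
First let $v=(1,0)$. Consider the probability measure
\[
\mathsf m_\ep(\la)=\ep^{t_0}(1-\ep)^{|\la|}\mathsf w(\la)
\]
on partitions of all sizes. Under it $|\la|$ is negative binomial, and $\ep|\la|$ converges to a gamma variable with shape $t_0$ as $\ep\to0$. So the law of $\ep\iota(\la)$ tends to $\wt\Pm$. Let $\mathsf m'_\ep$ be the analogous measure for $\wt\Pm_{c(v)}$.

Write $\la=(m,\mu)$, where $m=\la_1$. Let $U=\{(x,\om)\colon x>\al_1(\om)\}$, an open subset of $[0,\infty)\times\wt\Omega$. We claim that $\Psi$ is continuous on $U$, and that
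\begin{equation}\label{ratio}
\frac{\mathsf m_\ep(m,\mu)}{\ep\,\mathsf m'_\ep(\mu)}\to\Lambda_v\,x^{t_0-t_v-1}e^{-x}\Psi(x;\om)
\quad\text{if }\ep\to0,\ (\ep m,\ep\iota(\mu))\to(x,\om)\in U.
\end{equation}

In case (S) the left-hand side equals
\[
\ep^{-1}(1-\ep)^m\frac{(\frac12+\nu)_m(\frac12-\nu)_m}{2\,(m!)^2}\,\Psi(\ep m;\ep\iota(\mu)).
\]
The fraction is asymptotic to $\cos\pi\nu/(2\pi m)$. On $U$ we have $\log\Psi=-4\sum_{j\text{ odd}}p_j(\om)/(jx^j)$, which is continuous. This gives the claim.

In case (J) the left-hand side equals
\[
\ep^{t_0-t_v-1}(1-\ep)^m\frac{(z)_m(z')_m}{m!\,(\theta)_m}\prod_{(i,j)\in\mu}\Big(1+\frac\theta{m-j+\theta i+1-\theta}\Big)^{-1}\Big(1+\frac\theta{m-j+\theta i}\Big)^{-1}.
\]
Indeed, the products over $i$ telescope and recover the hook factors of the first row of $\la$. The first fraction is asymptotic to $\zeta_+(0)m^{z+z'-\theta-1}$, and $z+z'-\theta=t_0-t_v$. Next, the measures $\ep\sum_{(i,j)\in\mu}\delta_{\ep(j-\theta i)}$ converge weakly to
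\[
\varrho_\om=\sum_i\mathrm{Leb}_{[0,\al_i]}+\theta^{-1}\sum_j\mathrm{Leb}_{[-\theta\be_j,0]}+\gamma\delta_0.
\]
To see this, treat the first $R$ rows and columns directly, note that every other box has $i,j\le|\mu|/R$, and let $R\to\infty$. The same truncation shows that $\varrho_\om$ is continuous in $\om$. The supports are bounded and stay away from $x$. So the logarithm of the product over $\mu$ tends to
\[
-2\theta\int\frac{\varrho_\om(dy)}{x-y}=\log\Psi(x;\om),
\]
and the claim follows.

Now let $f$ be continuous with compact support in $U$. Splitting off the first coordinate of $\ep\iota(\la)$ gives a pair which differs from $(\ep m,\ep\iota(\mu))$ by $O(\ep)$ in each fixed coordinate. Therefore
\[
\int f\,d\wt\Pm=\lim_{\ep\to0}\sum_{m,\mu}\mathsf m_\ep(m,\mu)f(\ep m,\ep\iota(\mu)).
\]
For small $\ep$ the condition $m>\mu_1$ holds automatically on the support of $f$. By compactness, the convergence in (\ref{ratio}) is uniform there. The sum over $m$ is a Riemann sum, and we obtain (\ref{rec}) on $U$. By Theorem \ref{Tsimple}, $U$ has full measure. This settles the case $v=(1,0)$.

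The case $v=(0,1)$ follows from the symmetry (\ref{sym}). The power of $\theta$ in $\zeta_-$ comes from the substitution $x=-\theta\be_1$. For general $v$ we delete $k$ rows and then $l$ columns, and use (\ref{Dw}) together with
\[
\Psi(x;\{y\}\cup\om)=\mathbf 1_{y/x<1}\,w(x,y)\,\Psi(x;\om).
\]
The last assertion follows by integrating out $p_1(x)+p_1(\om)$.
\end{proof}

\subsection{The constants}
Barnes' double gamma function $\Gamma_2$ with periods $1,\theta$ is meromorphic, has no zeros, and has poles only in $\Z_{\le0}+\theta\Z_{\le0}$. It satisfies \cite{Bar}
\[
\frac{\Gamma_2(y)}{\Gamma_2(y+\theta)}=\frac{\Gamma(y)}{\sqrt{2\pi}},\qquad
\frac{\Gamma_2(y)}{\Gamma_2(y+1)}=\frac{\theta^{y/\theta-1/2}\,\Gamma(y/\theta)}{\sqrt{2\pi}}.
\]
Put $g(c)=\Gamma_2(1-z-c)\Gamma_2(1-z'-c)$ and $S(c)=\sin\pi(z+c)\sin\pi(z'+c)$. Both are continuous and nonzero as functions of $c\in H$ and of the admissible parameters.

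\begin{lemma}\label{LLam}
In case (J) there are $C_\pm>0$, depending only on $\theta$, such that for $v=(k,l)$
\[
\Lambda_v=C_+^k\,C_-^l\,\frac{g(0)}{g(c(v))}\prod_{i=0}^{k-1}S(-i\theta).
\]
\end{lemma}
\begin{proof}
The two functional equations and Euler's reflection formula give
\[
\zeta_+(c)=\frac{2\Gamma(\theta)}\pi\,S(c)\,\frac{g(c)}{g(c-\theta)},\qquad
\zeta_-(c)=\frac{\theta^{1/\theta-1}\Gamma(1/\theta)}{2\pi}\,\frac{g(c)}{g(c+1)}.
\]
The product defining $\Lambda_v$ now telescopes.
\end{proof}

\section{The small coordinates}\label{Stail}
In this section we cut the configuration between two consecutive particles and compare its upper part with the log-gas.

\subsection{The partition function}
For $\eta\in\Omega$ and $\xi\in\wt\Omega$ with $\|\eta\|\,\|\xi\|<1$ put
\[
W(\eta,\xi):=\exp\Big(-\chi\sum_{m\ge1}\frac{p_m(\eta)p_m(\xi)}m\Big),
\]
with only odd $m$ in case (S). Otherwise put $W:=0$. The function $W$ is continuous off the set $\|\eta\|\,\|\xi\|=1$. For finite configurations with $\|\eta\|\,\|\xi\|<1$ it equals $\prod w(1/\eta_i,\xi_j)$, where $\eta_i,\xi_j$ are the particles. By (\ref{wbound}) and density, $W\le e^{-p_1(\xi)/C}$.

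Let $\Lc_c=e^{p_1}\wt\Pm_c$. In polar coordinates $\xi=\rho\om$, $\om\in\Omega$, this measure equals $\rho^{t(c)-1}d\rho\,\Pm_c(d\om)/\Gamma(t(c))$. On the event $E_v$, with $x$ and $\om$ as in Theorem \ref{Trec}, set
\[
\ep=1/p_{-1}(x),\qquad\eta=\{\ep/x_i\}\in\Omega,\qquad\xi=\om/\ep.
\]
By (\ref{CS}), $\ep\le Cp_1(x)/|v|^2$. The event $E_v$ means that $\|\eta\|\,\|\xi\|<1$. So the restriction of (\ref{rec}) to $E_v$ is
\begin{equation}\label{dec}
\Lambda_v\Zc_v\,W(\eta,\xi)\,e^{-\ep p_1(\xi)}\;\wt\G_v(dx)\,\Lc_{c(v)}(d\xi).
\end{equation}

\begin{lemma}\label{Lh}
Let $f$ be a bounded continuous function on $\Omega\times\wt\Omega$. Then
\[
h_f(\eta,\ep,c):=\int f(\eta,\xi)\,W(\eta,\xi)\,e^{-\ep p_1(\xi)}\Lc_c(d\xi)
\]
is jointly continuous in $\eta\in\Omega$, $\ep\ge0$, $c\in H$ and the parameters. The function $h:=h_1$ is positive and decreasing in $\ep$.
\end{lemma}
\begin{proof}
Integrate over $\rho$ first. For given $(\eta,\om)$, the integrand can be discontinuous for only one value of $\rho$. By dominated convergence the inner integral is continuous in $(\eta,\om,\ep,t(c))$. Now use the compactness of $\Omega$ and the weak continuity of $\Pm_c$. The last statement is clear.
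\end{proof}

\begin{prop}\label{Ppart}
For $v\in\Sigma_K$ we have $Z(0,v)\asymp1/\Lambda_v$.
\end{prop}
\begin{proof}
Let $v\ne0$. Integrating (\ref{dec}) gives
\begin{equation}\label{mass}
\Pm(E_v)=\Lambda_v\Zc_v\int h(\eta,\ep,c(v))\,\wt\G_v(dx).
\end{equation}
By Lemma \ref{Lh}, $h$ is bounded above, and it is bounded below on $\{p_1(x)\le1\}$. So the integral is $\asymp1$. It remains to use Theorem \ref{Tsimple} (2) and (\ref{compare}).
\end{proof}

\subsection{The limit law}
The pair $(\eta,\xi)$ is invariant under dilations, so its law is the same under $\Pm$ and $\wt\Pm$. Up to the common factor $\ep$, the particles of the whole configuration are the numbers $1/\eta_i$ and $\xi_j$.

\begin{thm}\label{Ttail}
{\rm(1)} Let $|v|\to\infty$ and $c(v)\to c$. Conditionally on $E_v$, the law of $(\eta,\xi)$ converges weakly to the probability measure
\[
\mathrm{const}\cdot W(\eta,\xi)\,\Pm^*_c(d\eta)\,\Lc_c(d\xi).
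\]

{\rm(2)} Let $n\to\infty$, and in case (J) assume that $n$ converges modulo $1+\theta$. Then the finite-dimensional distributions of $(x_{n+i}/|x_n|)_{i\in\Z}$ under $\Pm$ converge.
\end{thm}
\begin{proof}
(1) By (\ref{dec}), the conditional mean of $f$ is $\int h_f\,d\wt\G_v\big/\int h\,d\wt\G_v$. Under $\wt\G_v$ we have $\ep\to0$ in probability. The law of $\eta$ tends to $\Pm_c^*$ by Lemma \ref{Linv} and Theorem \ref{Tgas}, whose bound is locally uniform in the parameters. Apply Lemma \ref{Lh}.

(2) In case (S) this follows from (1) and Theorem \ref{Tsimple} (1). In case (J), the values of $c$ on level $n$ belong to $n+(1+\theta)\Z$. So the points of that level can be labelled by integers in such a way that $c(v)$ converges for each fixed label. By (1) and the tightness of $c(v_n)$, it is enough to show that the ratios of the weights $\Pm(E_v)$ have positive finite limits.

Let $v'$ be obtained from $v$ by one step. Then $\Pm(E_{v'}\mid E_v)$ is the conditional probability that the leading particle of $\xi$ has a prescribed sign. Likewise $\Pm(E_v\mid E_{v'})$ is such a probability for $\eta$. By (1) and Theorem \ref{Tsimple}, both have positive limits. Hence $\Pm(E_{v'})/\Pm(E_v)$ has a positive finite limit. Neighbouring points of a level have a common successor, which completes the proof.
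\end{proof}

\begin{rmk}
Here is a numerical check. In case (S), (\ref{mass}) and the proof above show that $\Lambda_v\Zc_v$ has a positive limit. For $\tau=1$, the number $2\Zc_{(n,0)}$ is the Ising susceptibility integral
\[
I_n=\frac4{n!}\int_{\R_{>0}^n}\prod_{i<j}\Big(\frac{x_i-x_j}{x_i+x_j}\Big)^2\frac1{(p_1+p_{-1})^2}\prod_i\frac{dx_i}{x_i}.
\]
Hence $I_n/I_{n+1}\to\cosh(\pi\sqrt7/2)/(2\pi)=5.0792\ldots$ The values computed in \cite{BBC} give $I_5/I_6=5.0795\ldots$
\end{rmk}

\section{The rate of decay}\label{Sdecay}
\subsection{Formulation of the theorem}
For $i\ge0$ put
\[
\text{(J)}\quad t_{ij}=t(j-i\theta),\quad j\in\Z;\qquad\qquad\text{(S)}\quad t_{ij}=\tau+\tfrac12j(j+1),\quad j\ge0.
\]
Let $m_k=\sum_{i<k}\sum_jt_{ij}^{-1}$. Let $\kappa$ be given by (\ref{kappa}) in case (J), and by $\kappa=\pi\nu^{-1}\tan\pi\nu$ in case (S).

\begin{thm}\label{Tdecay}
{\rm(1)} For every $s>-\min_Ht$, uniformly in $k$,
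\[
\int\al_k^s\,d\Pm\asymp\prod_{i=0}^{k-1}\prod_j\frac{t_{ij}}{t_{ij}+s}.
\]

{\rm(2)} $\Pm$-almost surely $\al_k^{1/k}\to e^{-\kappa}$ and, in case (J), $\be_k^{1/k}\to e^{-\kappa/\theta}$.

{\rm(3)} The law of $(\log\al_k+m_k)/\sqrt k$ converges to the centred normal law with variance $\sigma^2=\lim\frac1k\sum_{i<k}\sum_jt_{ij}^{-2}>0$.
\end{thm}

\subsection{Variation of the parameters}
We prove a two-parameter version of (1). For $s=(s_0,s_1)$ let $t^s(c)=t(c)+s_0+s_1c$, with $s_1=0$ in case (S). The set of $s$ for which $t^s>0$ on $H$ is open. For such $s$, the function $t^s$ corresponds to new admissible parameters, with the same $\theta$. We mark the associated objects by the superscript $s$. Put
\[
J_k=\sum_{i<T_k}c(v_i)\log\frac1{r_i},\qquad\Pi_k(s)=\prod_{i=0}^{k-1}\prod_j\frac{t_{ij}}{t^s_{ij}}.
\]
Sums and products over $j\in\Z$ are limits over $|j|\le N$. By Euler's products, the inner product equals $S(-i\theta)/S^s(-i\theta)$ in case (J), and $\cos\pi\nu/\cos\pi\nu^s$ in case (S). So Lemma \ref{LLam} gives, with $g=1$ in case (S),
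\begin{equation}\label{LamPi}
\frac{\Lambda_v}{\Lambda^s_v}=\Pi_k(s)\,\frac{g(0)\,g^s(c(v))}{g^s(0)\,g(c(v))},\qquad v=(k,l).
\end{equation}

\begin{prop}\label{Pmel}
Uniformly in $k$ and locally uniformly in $s$,
\[
\int\al_k^{s_0}e^{-s_1J_k}\,d\Pm\asymp\Pi_k(s).
\]
\end{prop}
\begin{proof}
The integrand equals $|x_1|^{s_0}\prod_{i<T_k}r_i^{s_0+s_1c(v_i)}$. The inequality $i<T_k$ means that the first coordinate of $v_i$ is less than $k$. Let $\hat t_v=t^s_v$ at such points, and $\hat t_v=t_v$ at all others. These numbers satisfy (\ref{reg}). Denote the corresponding masses by $\hat Z$.

Let $u\in\Sigma_K$ be far away. By (\ref{GQ}) and Lemma \ref{Lcut} (1), and since $t_0+s_0>0$,
\[
\int\al_k^{s_0}e^{-s_1J_k}\,d\G_u\asymp\frac{\hat Z(0,u)}{Z(0,u)}.
\]
Choose $l$ so that $v=(k-1,l)$ and $v'=(k,l)$ lie in $\Sigma_K$. Applying Lemma \ref{Lpin} (2) at both points gives
\[
\hat Z(0,u)\asymp Z^s(0,v)Z(v',u),\qquad Z(0,u)\asymp Z(0,v)Z(v',u).
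\]
By Proposition \ref{Ppart} and (\ref{LamPi}), the ratio is $\asymp\Lambda_v/\Lambda_v^s\asymp\Pi_k(s)$.

Now let $u\to\infty$. The integrand is $\Pm$-almost everywhere continuous. It is uniformly integrable, by the same bound for a slightly larger multiple of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdecay}]
Claim (1) is the case $s_1=0$ of Proposition \ref{Pmel}.

(2) In case (J), the points $-i\theta$ are equidistributed in the compact group $H/\Z$. Write
\[
\langle f\rangle=\int_{H/\Z}\sum_{j\in\Z}f(c+j)\,dc,
\]
where $dc$ is the Haar probability measure. Then $\frac1k\log\Pi_k(s)\to-\langle\log(t^s/t)\rangle$. This limit is differentiable at $s=0$. By Proposition \ref{Pmel}, Chernoff's bound and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{LLN}
-\frac{\log\al_k}k\to\Big\langle\frac1{t(c)}\Big\rangle,\qquad\frac{J_k}k\to\kappa':=\Big\langle\frac c{t(c)}\Big\rangle.
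\end{equation}
For irrational $\theta$ the first limit is $\int_\R dc/t(c)=\pi\theta/|\operatorname{Im}z|$. For $\theta=p/q$ it is
\[
\frac1q\sum_{j\in\Z}\frac1{t(j/q)}=\pi\theta\,\frac{\cot\pi qz'-\cot\pi qz}{z-z'}.
\]
In both cases this is (\ref{kappa}). The symmetry (\ref{sym}) replaces $\kappa$ by $\kappa/\theta$, which gives the claim about $\be_k$. In case (S) the same argument gives the limit $\sum_{j\ge0}2/((j+\frac12)^2-\nu^2)=\kappa$.

(3) The limit $\sigma^2$ exists by equidistribution. Fix $y\in\R$, and let $s=(s_0,0)$ with $s_0=y/\sqrt k$. Then
\begin{equation}\label{taylor}
\log\Pi_k(s)=-s_0m_k+\tfrac12\sigma^2y^2+o(1).
\end{equation}
Lifting multiplies the mean of $\al_k^{s_0}$ by $\Gamma(t_0+s_0)/\Gamma(t_0)$, which tends to $1$. So it is enough to prove that $X_k:=\al_k^{s_0}/\Pi_k(s)$ has $\wt\Pm$-mean tending to $1$.

Let $x=\{x_1,\dots,x_{T_k}\}$ and $v=v_{T_k}$. Since $s_1=0$, the sum $z+z'$ does not depend on $s$, and neither does $D_v$. By (\ref{dec}), the law of $x$ under $\wt\Pm^s$ has density
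\[
\frac{\Lambda^s_v}{\Lambda_v}\,\ep^{s_0}\,\frac{h^s(\eta,\ep,c(v))}{h(\eta,\ep,c(v))}
\]
with respect to its law under $\wt\Pm$. Consider the event $B=\{v\in\Sigma_K,\ p_1(x)\le K\}$. On $B$ we have $\ep\le C$ and $1/C\le\al_k/\ep\le Ck$. By (\ref{LamPi}) and Lemma \ref{Lh}, the density equals $X_k(1+o(1))$ uniformly on $B$. Hence
\[
\int_BX_k\,d\wt\Pm=(1+o(1))\,\wt\Pm^s(B).
\]
By Theorem \ref{Tsimple} (2), both $\wt\Pm^s(B)$ and $\wt\Pm(B)$ tend to $1$ as $K\to\infty$, uniformly in large $k$. By (1) and (\ref{taylor}), the second moment of $X_k$ is bounded. So the contribution of the complement of $B$ tends to $0$ as $K\to\infty$. Thus the moment generating functions converge to $e^{\sigma^2y^2/2}$.
\end{proof}

\subsection{Some further properties of the $z$-measures}\label{Sfurther}
Throughout this subsection we are in case (J).

\medskip
\noindent\textbf{Pairwise singularity.}
\emph{The boundary $z$-measures with different data $(\theta,\{z,z'\})$ are mutually singular.}

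\smallskip
For $\theta=1$ see \cite{KOV} and the introduction of \cite{BO98}. By Theorem \ref{Tdecay} (2), $\log\al_k/\log\be_k\to\theta$ almost surely. For fixed $\theta$, any two choices of parameters correspond to $t$ and $t^s$ with $s\ne0$. Then
\[
s_0(\kappa-\kappa^s)+s_1(\kappa'-\kappa'^s)=\Big\langle\frac{(t^s-t)^2}{t\,t^s}\Big\rangle>0.
\]
So the almost sure limits (\ref{LLN}) distinguish the two measures.

\medskip
\noindent\textbf{Rigidity.}
\emph{Fix $y>0$. Under $\wt\Pm$, let $v(y)=(k(y),l(y))$ be the type of the set of particles outside $[-y,y]$. The particles in $[-y,y]$ almost surely determine $l(y)-\theta k(y)$. They determine $k(y)$ and $l(y)$ separately if and only if $\theta$ is irrational.}

\smallskip
For $\theta=1$ the first statement is a case of the balanced rigidity of \cite{BQ}. We have $J_k=\int_{\al_k}^\infty c(v(y'))\,dy'/y'$. The limits (\ref{LLN}) are not affected by lifting, so
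\[
c(v(y))=\frac{\kappa'}\kappa-\lim_{k\to\infty}\frac1{\log(1/\al_k)}\int_{\al_k}^y\big(c(v(y'))-c(v(y))\big)\frac{dy'}{y'}.
\]
The right-hand side depends only on the particles in $[-y,y]$. For irrational $\theta$, the number $c(v)$ determines $v$.

Now let $\theta=p/q$. By Theorem \ref{Trec}, on the event $v(y)=v$ the law of the particles in $[-y,y]$ is equivalent to the restriction of $\wt\Pm_{c(v)}$ to $\{\|\om\|\le y\}$. This is the same nonzero measure for $v=(0,0)$ and $v=(q,p)$. So neither $k(y)$ nor $l(y)$ is determined.

\medskip
\noindent\textbf{The diffusions.}
\emph{For every $\theta>0$ and every starting point, the diffusion of \cite{Ol10} almost surely satisfies $\sum\al_i+\sum\be_j=1$ at all positive times. At each fixed positive time, its coordinates almost surely decay as in Theorem \ref{Tdecay} (2).}

\smallskip
Korotkikh \cite[\S6]{Kor24} proved the first statement under two assumptions on $\Pm$: that $\gamma=0$ almost surely, and that no positive value is repeated among the $\al_i$ or among the $\be_j$. Both hold by Theorem \ref{Tsimple} (1). For the same reason his formula for the Dirichlet form in the coordinates $\al_i,\be_j$ \cite[Thm. 5.3]{Kor24} holds for all $\theta$. The second statement follows because the transition function is absolutely continuous with respect to $\Pm$ \cite[Thm. 17]{Kor18}.

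\end{document}
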